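\documentclass[a4paper]{amsart}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Necessary and sufficient conditions for Sobolev-type regularity]{Necessary and sufficient conditions for Sobolev-type regularity in some degenerate and singular problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For elliptic equations with the weight $t^{1-2s}$ and a Neumann condition containing a potential in $L^{N/2s}$, we characterize the data for which weak solutions have second order weighted Sobolev regularity. The condition on the potential is a trace inequality, with no smallness requirement. At one critical exponent the characterization is shown to fail in $L^{N/2s}$ and to hold in $L^{N/2s,1}$. A Pohozaev-type identity follows.
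\end{abstract}

\maketitle

\section{Introduction}
We study the equation
\begin{equation}\label{eq}
-\dive(t^{1-2s}A(x,t)\nabla U)+t^{1-2s}c(x,t)=0,\qquad x\in\R^N,\ t>0,
\end{equation}
in a half ball, where $s\in(0,1)$ and $A$ is uniformly elliptic. On the flat part of the boundary, whose outer normal is $\nu=-e_{N+1}$, we prescribe
\begin{equation}\label{bc}
\lim_{t\to0^+}t^{1-2s}A\nabla U\cdot\nu=h(x)U(x,0)+g(x).
\end{equation}

The regularity theory for such weights goes back to \cite{FKS}, and \eqref{eq}--\eqref{bc} is the local form of a fractional Schr\"odinger equation \cite{CS}. Schauder estimates can be found in \cite{CabreSire,STV}. In the Sobolev scale, and for homogeneous boundary conditions, Dong and Phan \cite{DP} proved first order $L^p$-estimates, as well as second order ones under a structural condition on $A$; Metafune, Negro and Spina \cite{MNS} described the domain of the model operator.

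The result closest to ours is due to Felli and Siclari \cite[Theorem 2.1]{FS}. They assume that $N>2s$, that $A$ is symmetric, Lipschitz and block diagonal, and that
\begin{equation}\label{FShyp}
c\in L^2(t^{1-2s}),\qquad g\in W^{1,\frac{2N}{N+2s}},\qquad h\in W^{1,\frac N{2s}},
\end{equation}
and prove that, locally, $\nabla_xU\in H^1(t^{1-2s})$ and $t^{1-2s}\partial_tU\in H^1(t^{2s-1})$. This regularity justifies the Pohozaev identities behind Almgren-type monotonicity formulas; see \cite{DFV} for a recent instance.

The purpose of this paper is to replace \eqref{FShyp} by necessary and sufficient conditions. Suppose only that $h\in L^{N/2s}$, the integrability used to give a meaning to the weak formulation. We show that, unless $(N,s)=(3,\frac12)$, all solutions are regular \emph{if and only if} $h$ is locally a multiplier from $H^{1+s}$ to $H^{1-s}$; the exact class for $g$ is then $H^{1-s}$. For $(N,s)=(3,\frac12)$ this statement is false, and it becomes true in the Lorentz space $L^{N/2s,1}$. We prove these results in $L^p$ for every $p\ge2$ for which nonzero Neumann data are admissible, and in every dimension. The matrix $A$ need not be symmetric or block diagonal, and may be just measurable in $t$.

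The multipliers in question were described by Maz'ya and Shaposhnikova \cite{MS}. It is classical that they preserve regularity when their local multiplier norm is small; see \cite[Section 11]{Maz} for Schr\"odinger operators. The main novelties here are that no such smallness is needed and that the condition is necessary. Both rest on Proposition \ref{p:major}: the size of $h$ alone forces the trace of a solution to lie below a function with the full expected smoothness, even when the trace itself is not that smooth. We also use several known ideas: Nirenberg's difference quotients, as in \cite{FS}; Bony's decomposition of a product \cite{Bony}; comparison arguments from the theory of pointwise potential estimates \cite{KM,DM}; and Kinnunen's observation \cite{Kin} that maximal operators preserve smoothness of order at most one.

\section{Statement of the main results}
Let $N\ge1$, $s\in(0,1)$, $a=1-2s$ and $z=(x,t)$. We denote by $B_r'(x_0)$ a ball in $\R^N$, by $B_r^+(x_0)$ the upper half ball in $\R^{N+1}$ centred at $(x_0,0)$, and by $S_r^+(x_0)$ its curved boundary; $x_0=0$ is omitted. The spaces $L^p(\Omega,t^\gamma)$, $W^{1,p}(\Omega,t^\gamma)$ and $H^1=W^{1,2}$ refer to the measure $t^\gamma dz$. We let $\mathcal H_r$ be the closure of $C_c^\infty(B_r^+\cup B_r')$ in $H^1(B_r^+,t^a)$. The trace on $\{t=0\}$ is $\Tr$, and $u=\Tr U$. Lorentz norms are written $\|\cdot\|_{q,\kappa}$; recall that $L^{q,q}=L^q$.

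Put $q=\frac N{2s}$ if $N>2s$, fix any $q\in(1,2)$ if $N\le 2s$, and let $q_0=\frac{2q}{q+1}<\min\{2,q\}$. Given $R>0$, we assume that $A$ is a measurable matrix on $B_R^+$ and that, for some $\lambda,\Lambda>0$,
\begin{align}
&A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A|\le\Lambda,\qquad |A(x,t)-A(y,t)|\le\Lambda|x-y|,\label{hA}\\
&h\in L^{q,\kappa}(B_R')\quad\text{for some }\kappa\in[1,\infty),\label{hh}\\
&2\le p<\infty,\qquad (1-2s)p<2-2s.\label{hp}
\end{align}
The value $p=2$ is always allowed. For $c\in L^2(B_R^+,t^a)$ and $g\in L^{q_0}(B_R')$, a \emph{weak solution} in $B_R^+$ is a function $U\in H^1(B_R^+,t^a)$ such that
\begin{equation}\label{weak}
\int_{B_R^+}t^a(A\nabla U\cdot\nabla\phi+c\phi)\,dz=\int_{B_R'}(hu+g)\Tr\phi\,dx\qquad\text{for all }\phi\in\mathcal H_R.
\end{equation}
This makes sense even for $h\in L^{q,\infty}$, see \eqref{lorentz}. Let $\mathcal NU=t^aA\nabla U\cdot e_{N+1}$. We call $U$ \emph{$p$-regular} in $B_R^+$ if, for every $r<R$,
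\[
\|U\|_{\mathcal X_r}:=\|U\|_{W^{1,p}(B_r^+,t^a)}+\|\nabla_xU\|_{W^{1,p}(B_r^+,t^a)}+\|\mathcal NU\|_{W^{1,p}(B_r^+,t^{a(1-p)})}<\infty.
\]
The same definitions apply in other half balls. If $A$ is Lipschitz and block diagonal, $2$-regularity is exactly the conclusion of \cite[Theorem 2.1]{FS}.

The relevant orders of smoothness on the boundary are
\[
\sigma=(2-2s)\Big(1-\frac1p\Big)\in(0,1),\qquad m=\sigma+2s=2-\frac{1+a}p\in(1,2).
\]
For $p=2$ they are $1-s$ and $1+s$. For $B\subset\R^N$ we set
\[
D_Bh(x)=|h(x)|+\Big(\int_B\frac{|h(x)-h(y)|^p}{|x-y|^{N+\sigma p}}\,dy\Big)^{1/p},\qquad D_r=D_{B_r'},\qquad D=D_{\R^N},
\]
and agree that $0\cdot\infty=0$. The condition on the potential is that for every $r<R$ there is $K_r<\infty$ with
\begin{equation}\label{M}\tag{M}
\|v\,D_rh\|_{L^p(B_r')}\le K_r\|v\|_{W^{m,p}(\R^N)}\qquad\text{for all }v\in W^{m,p}(\R^N).
\end{equation}
If $mp>N$, this just says that $h\in W^{\sigma,p}_{\rm loc}(B_R')$. In general it says that $h$ is locally a multiplier from $W^{m,p}$ to $W^{\sigma,p}$, or equivalently that $\int_E(D_rh)^p\,dx\le C_r\operatorname{cap}_{m,p}(E)$ for compact sets $E\subset B_r'$ \cite[Chapter 4]{MS}. We shall not use the last two reformulations.

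\begin{theorem}\label{t:main}
Assume \eqref{hA}--\eqref{hp}, with $\kappa=1$ if $mp=N$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item The potential $h$ satisfies \eqref{M}.
\item In every half ball $B_\rho^+(x_0)\subset B_R^+$, every weak solution with $c\in L^p(B_\rho^+(x_0),t^a)$ and $g\in W^{\sigma,p}(B_\rho'(x_0))$ is $p$-regular.
\item Property {\rm(ii)} holds for $g=0$.
\end{enumerate}
In this case, for $r<R$ and with $C$ independent of $U,c,g$, weak solutions in $B_R^+$ satisfy
\begin{equation}\label{est}
\|U\|_{\mathcal X_r}\le C\big(\|U\|_{H^1(B_R^+,t^a)}+\|c\|_{L^p(B_R^+,t^a)}+\|g\|_{W^{\sigma,p}(B_R')}\big).
\end{equation}
Moreover, the conditions on $c$ and $g$ are then necessary: if a weak solution in $B_R^+$ is $p$-regular, then $c\in L^p(B_r^+,t^a)$ and $g\in W^{\sigma,p}(B_r')$ for all $r<R$.
\end{theorem}

The proof goes through a criterion for a single solution, which needs no extra assumption when $mp=N$.

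\begin{theorem}\label{t:single}
Assume \eqref{hA}--\eqref{hp}, and let $U$ be a weak solution in $B_R^+$ with $c\in L^p(B_R^+,t^a)$ and $g\in W^{\sigma,p}(B_R')$. If
\begin{equation}\label{single}
u\,D_rh\in L^p(B_r')\qquad\text{for all }r<R,
\end{equation}
then $U$ is $p$-regular, and for $r<r'<R$ estimate \eqref{est} holds with $C\|uD_{r'}h\|_{L^p(B'_{r'})}$ added on the right. Conversely, if $2sp<N$ (in particular, if $mp\le N$) and $U$ is $p$-regular, then \eqref{single} holds.
\end{theorem}

The ranges of $\kappa$ in Theorem \ref{t:main} cannot be enlarged when $mp\le N$.

\begin{proposition}\label{p:counter}
Assume \eqref{hp} and $mp\le N$, and let $A=\mathrm{Id}$, $R=\frac12$. There are a potential $h\in L^{q,\infty}(B_R')$ satisfying \eqref{M} and a weak solution with $c=g=0$ which is not $p$-regular. If $mp=N$, then $h\in L^{q,\kappa}(B_R')$ for every $\kappa>1$.
\end{proposition}

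For $p=2$, the equality $mp=N$ occurs only for $(N,s)=(3,\frac12)$. The next statement allows a direct comparison with \eqref{FShyp}.

\begin{corollary}\label{c:two}
Assume \eqref{hA}, and consider weak solutions with $c\in L^2(t^a)$ and $g\in H^{1-s}$ in half balls contained in $B_R^+$.
\begin{enumerate}[\rm(a)]
\item If $N<2+2s$ and \eqref{hh} holds, they are all $2$-regular if and only if $h\in H^{1-s}_{\rm loc}(B_R')$.
\item In any dimension, if \eqref{hh} holds and $h\in H^{1-s}_{\rm loc}(B_R')$, those with locally bounded trace are $2$-regular.
\item Let $N>2s$, $\ell\ge1$ and $\ell_*=\max\{\frac N{1+2s},\frac{2N}{N+2s}\}$. The assumption $h\in W^{1,\ell}(B_R')$ ensures that they are all $2$-regular exactly when $\ell\ge\ell_*$, except for $(N,s)=(3,\frac12)$, where the exact range is $\ell>\ell_*$.
\end{enumerate}
\end{corollary}

\begin{remark}
Since $\ell_*<\frac N{2s}$ and $W^{1,\frac{2N}{N+2s}}\subsetneq H^{1-s}$, part (c) contains the regularity theorem of \cite{FS}. The upper bound on $p$ in \eqref{hp} is optimal: $U=t^{2s}$ is a solution for $A=\mathrm{Id}$, $c=h=0$, $g=-2s$, and $\nabla U\in L^p(B_r^+,t^a)$ only if $(1-2s)p<2-2s$. We do not consider $p<2$.
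\end{remark}

Finally, the Pohozaev identity extends to the present data. As in \cite[Proposition 2.3]{FS}, the usual choice of the vector field for a block diagonal matrix is $\beta=|z|^2Az/(Az\cdot z)$.

\begin{proposition}\label{p:poho}
Assume \eqref{hA} and \eqref{hh}, with $A$ symmetric and Lipschitz, and let $U$ be a $2$-regular weak solution in $B_R^+$. Let $\beta$ be a Lipschitz vector field with Jacobian $J_\beta$ and $\beta(x,0)=(\beta'(x),0)$. Put $Q=A\nabla U\cdot\nabla U$ and $\partial_\beta=\beta\cdot\nabla$. Then, for a.e. $r<R$, with $\nu=z/r$,
\begin{multline*}
\int_{S_r^+}t^a\Big(\frac Q2\,\beta\cdot\nu-(A\nabla U\cdot\nu)\,\partial_\beta U\Big)dS-\int_{B_r'}(hu+g)\,\beta'\cdot\nabla u\,dx\\
=\int_{B_r^+}t^a\Big(\frac Q2\Big(\dive\beta+a\frac{\beta_{N+1}}t\Big)+\frac12(\partial_\beta A)\nabla U\cdot\nabla U-J_\beta A\nabla U\cdot\nabla U-c\,\partial_\beta U\Big)dz.
\end{multline*}
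\end{proposition}

\section{Preliminaries: traces, products and the problem without potential}
If $1<r<\infty$ and $-1<\gamma<r-1$, the trace operator
\begin{equation}\label{trace}
\Tr:W^{1,r}(\R^{N+1}_+,t^\gamma)\to W^{1-\frac{1+\gamma}r,r}(\R^N)
\end{equation}
is bounded, see \cite{MR}. We use it for $(r,\gamma)=(p,a)$, $(p,a(1-p))$ and $(p',a)$, where the orders on the right are $m-1$, $\sigma$ and $1-\sigma$. The case $(2,a)$, together with the Sobolev and H\"older inequalities in Lorentz spaces \cite{Peetre,ONeil}, gives
\begin{equation}\label{lorentz}
\|\Tr W\|_{L^{2q',2}(B_r')}\le C_r\|W\|_{H^1(B_r^+,t^a)},\qquad \|hv\|_{q_0,2}\le C\|h\|_{q,\infty}\|v\|_{2q',2}.
\end{equation}
Note that $q_0'=2q'$. By \cite{FKS} the weighted Poincar\'e inequality holds, and we can fix $r_0\in(1,2)$ with $H^1(B_1^+,t^a)\subset L^{r_0'}(B_1^+,t^a)$.

For $j\ge0$ let $P_j$ be the Fourier multiplier on $\R^N$ with symbol $\theta(2^{-j}\xi)$, where $\theta\in C_c^\infty(B_2')$ equals $1$ on $B_1'$. Let $P_j=0$ for $j<0$ and $\Delta_j=P_j-P_{j-1}$. We write $\B^\tau=B^\tau_{p,p}(\R^N)$, with $\|f\|_{\B^\tau}^p=\sum_j2^{j\tau p}\|\Delta_jf\|_p^p$; thus $\B^\tau=W^{\tau,p}(\R^N)$ for non-integer $\tau>0$. For standard facts on Besov spaces we refer to \cite{BL,RS}. By the triangle inequality, if $B$ is a ball and $\chi\in C_c^\infty(B)$, then
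\begin{equation}\label{cut}
D(\chi h)\le C_\chi D_Bh\quad\text{in }B.
\end{equation}

\begin{lemma}\label{l:D}
Let $r_1>1$, $\max\{p,r_1\}<r_2<\infty$, $\tau=\sigma+\frac N{r_1}-\frac N{r_2}$ and $1\le k<\infty$. Then $\|Df\|_{r_2,k}\le C\|f\|_{B^\tau_{r_1,k}}$.
\end{lemma}
\begin{proof}
The inequalities of Minkowski and Bernstein give $\|Df\|_{r_2}\le C\|f\|_{B^\sigma_{r_2,p}}\le C\|f\|_{B^\tau_{r_1,1}}$. Since $Df$ is the pointwise norm of a vector-valued linear operator, real interpolation between two nearby values of $r_2$ yields the claim.
\end{proof}

Following \cite{Bony}, we set
\[
\Pi(v,h)=\sum_{j\ge3}P_{j-3}v\,\Delta_jh,\qquad \mathcal R_hv=\sum_{j\ge0}\Delta_jv\,P_{j+2}h.
\]

\begin{lemma}\label{l:para}
There is $\delta=\delta(N,s,p,q)\in(0,1-\sigma)$ such that, for compactly supported $h\in L^{q,\infty}(\R^N)$ and $\tau\in\{-\delta,\sigma\}$,
\[
\|\Pi(v,h)\|_{\B^\sigma}\le C\|v\,Dh\|_p,\qquad \|\mathcal R_hv\|_{\B^\tau}\le C\|h\|_{q,\infty}\|v\|_{\B^{\tau+2s}}.
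\]
If $v\in L^{2q'}\cap\B^{2s-\delta}$ and $vDh\in L^p$, then $hv=\Pi(v,h)+\mathcal R_hv$.
\end{lemma}
\begin{proof}
Let $\Gamma_j(x)=2^{jN}(1+2^j|x|)^{-N-p}$. For $j\ge3$ the kernel of $\Delta_j$ has mean zero, so Jensen's inequality gives
\[
|P_{j-3}v(x)\,\Delta_jh(x)|^p\le C\iint\Gamma_j(x-y)\Gamma_j(x-y')|v(y)|^p|h(y')-h(y)|^p\,dy\,dy'.
\]
We have $\Gamma_j*\Gamma_j\le C\Gamma_j$ and $\sum_j2^{j\sigma p}\Gamma_j(x)\le C|x|^{-N-\sigma p}$. Hence $\sum_j2^{j\sigma p}\|P_{j-3}v\,\Delta_jh\|_p^p\le C\|vDh\|_p^p$. The $j$-th term of $\Pi$ has spectrum in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$, and the first estimate follows.

Fix a finite $\ell>\max\{q,p'\}$ and $0<\delta<\min\{N/\ell,1-\sigma\}$. Since $N/q\le2s$, the weak Young inequality gives $\|P_{j+2}h\|_\ell\le C2^{j(2s-N/\ell)}\|h\|_{q,\infty}$. The $j$-th term of $\mathcal R_hv$ has spectrum in $\{|\xi|\le2^{j+4}\}$. Therefore, by the inequalities of Bernstein and H\"older,
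\[
2^{k\tau}\|\Delta_k\mathcal R_hv\|_p\le C\|h\|_{q,\infty}\sum_{j\ge k-5}2^{(k-j)(\tau+N/\ell)}\,2^{j(\tau+2s)}\|\Delta_jv\|_p.
\]
As $\tau+N/\ell>0$, this proves the second estimate. Finally, the partial sums of $\Pi$ up to $n+2$ and of $\mathcal R_hv$ up to $n$ add up to $P_nv\,P_{n+2}h$, which tends to $hv$ in $L^1$ because $h\in L^{q_0}$.
\end{proof}

\begin{lemma}\label{l:linear}
Assume \eqref{hA} and \eqref{hp}. Let $F,f\in L^p(B_R^+,t^a)$ and $\psi\in\B^{\sigma-1}$, and let $W\in H^1(B_R^+,t^a)$ satisfy
\begin{equation}\label{lin}
\int t^aA\nabla W\cdot\nabla\phi\,dz=\int t^a(F\cdot\nabla\phi+f\phi)\,dz+\langle\psi,\Tr\phi\rangle,\qquad\phi\in C_c^\infty(B_R^+\cup B_R').
\end{equation}
Then, for $r<R$, with Lebesgue norms taken on $B_R^+$ with the weight $t^a$,
\begin{equation}\label{first}
\|W\|_{W^{1,p}(B_r^+,t^a)}\le C\big(\|W\|_2+\|F\|_p+\|f\|_p+\|\psi\|_{\B^{\sigma-1}}\big).
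\end{equation}
If also $\nabla_xF\in L^p(B_R^+,t^a)$ and $\psi\in\B^\sigma$, then
\begin{equation}\label{second}
\|\nabla_xW\|_{W^{1,p}(B_r^+,t^a)}\le C\big(\|W\|_2+\|F\|_p+\|\nabla_xF\|_p+\|f\|_p+\|\psi\|_{\B^\sigma}\big).
\end{equation}
\end{lemma}
\begin{proof}
The space $\B^{\sigma-1}$ is the dual of $W^{1-\sigma,p'}$, so by \eqref{trace} the last term of \eqref{lin} is a bounded functional on $W^{1,p'}(\R^{N+1}_+,t^a)$. By the Hahn--Banach theorem it can be absorbed into $F$ and $f$. We may thus take $\psi=0$ in proving \eqref{first}.

For $p=2$, \eqref{first} is Caccioppoli's inequality. For $p>2$ we combine the latter with \cite[Corollary 2.10]{DP}. This states that $W\in W^{1,p}$ on a smaller half ball, with norm at most $C(\|W\|_{H^1}+\|F\|_p+\|f\|_p)$, whenever $A$ is bounded, elliptic, measurable in $t$, and has small mean oscillation in $x$ at small scales. Away from $\{t=0\}$ we use the corresponding interior estimate for uniformly elliptic equations \cite{DK}.

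Now let $i\le N$ and $\zeta_kW=(W(\cdot+ke_i)-W)/k$. On a smaller half ball, $\zeta_kW$ solves \eqref{lin} with $(F,f,\psi)$ replaced by
\[
\Big(\zeta_kF-(\zeta_kA)\nabla W(\cdot+ke_i)-e_i\int_0^1f(\cdot+\tau ke_i)\,d\tau,\ \ 0,\ \ \zeta_k\psi\Big).
\]
We have $|\zeta_kA|\le\Lambda$ and $\|\zeta_k\psi\|_{\B^{\sigma-1}}\le C\|\psi\|_{\B^\sigma}$. Applying \eqref{first} to $W$ and then to $\zeta_kW$, and letting $k\to0$, we obtain \eqref{second}.
\end{proof}

\begin{lemma}\label{l:flux}
Let $U$ be a weak solution with $U,\nabla_xU\in W^{1,p}(B_r^+,t^a)$ for all $r<R$. Then $U$ is $p$-regular if and only if $c\in L^p(B_r^+,t^a)$ for all $r<R$. In that case $\|U\|_{\mathcal X_r}$ is controlled by the norms of $U,\nabla_xU,c$ in these spaces, and
\[
u\in W^{m,p}_{\rm loc}(B_R'),\qquad hu+g\in W^{\sigma,p}_{\rm loc}(B_R').
\]
\end{lemma}
\begin{proof}
By \eqref{hA}, $A\nabla U$ and its $x$-derivatives belong to $L^p(B_r^+,t^a)$, and the equation reads
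\[
t^{-a}\partial_t\mathcal NU=c-\sum_{i\le N}\partial_{x_i}(A\nabla U)_i.
\]
Multiplication by $t^a$ is an isometry of $L^p(t^a)$ onto $L^p(t^{a(1-p)})$, which proves the equivalence and the bound. Integration by parts in \eqref{weak} gives $hu+g=-\Tr\mathcal NU$. Also $\nabla u=\Tr\nabla_xU$, since $\Tr$ commutes with translations in $x$. We conclude by \eqref{trace}.
\end{proof}

\begin{remark}\label{r:scale}
Let $x_0\in B_R'$ and let $\rho\le1$ be small. Then $U(x_0+\rho x,\rho t)$ is a weak solution in $B_8^+$, for a matrix satisfying \eqref{hA} with the same constants and for the data $\rho^2c$, $\rho^{2s}h$, $\rho^{2s}g$, composed with the same dilation. The $L^{q,\kappa}(B_8')$-norm of the new potential is $\rho^{2s-N/q}\|h\|_{L^{q,\kappa}(B'_{8\rho}(x_0))}$, which tends to $0$ with $\rho$ because $\kappa<\infty$. Hence in local arguments we may work in $B_8^+$ and assume that this norm, and with it $\|h\|_{q,\infty}$, is as small as we wish.
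\end{remark}

\section{Regularity of a single solution: proof of Theorem \ref{t:single}}
\begin{proof}[\bf Proof of Theorem \ref{t:single}]
Assume \eqref{single}. Then $hu+g\in L^p_{\rm loc}(B_R')$. Since $L^p\subset\B^{\sigma-1}$, \eqref{first} gives $U\in W^{1,p}(B_r^+,t^a)$ for all $r<R$. For $\eta\in C_c^\infty(B_R^+\cup B_R')$, the function $\eta U$ solves \eqref{lin} with
\begin{equation}\label{local}
F=UA\nabla\eta,\qquad f=-A\nabla U\cdot\nabla\eta-\eta c,\qquad\psi=\eta(hu+g),
\end{equation}
and $F,\nabla_xF,f\in L^p(t^a)$. Taking $\eta=0$ near $\{t=0\}$, we get $\nabla_xU\in W^{1,p}_{\rm loc}(B_R^+)$ from \eqref{second}. By Lemma \ref{l:flux} and Remark \ref{r:scale}, it remains to prove that $\nabla_xU\in W^{1,p}(B_1^+,t^a)$ when $R=8$ and $\|h\|_{q,\infty}$ is small.

Fix $\eta\in C_c^\infty(B_3^+\cup B_3')$ with $\eta=1$ on $B_2^+$, and $\chi\in C_c^\infty(B_4')$ with $0\le\chi\le1$ and $\chi=1$ on $B_3'$. For $\psi\in\B^{\sigma-1}$ let $S\psi=\chi\Tr W$, where $W\in\mathcal H_8$ solves \eqref{lin} with data $(0,0,\chi\psi)$. Such a $W$ exists and is unique by the Lax--Milgram theorem, as $p'\le2$. By Lemma \ref{l:linear} and \eqref{trace},
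\begin{equation}\label{S}
S:\B^\tau\to\B^{\tau+2s}
\end{equation}
is bounded for $\tau=\sigma-1$ and $\tau=\sigma$, hence by real interpolation for $\tau=-\delta$. The norms depend only on $N,s,p,q,\lambda,\Lambda$.

Let $v=\Tr(\eta U)$ and $\tilde h=\chi h$. By \eqref{local} and uniqueness in $\mathcal H_8$,
\begin{equation}\label{fixed}
v=v_0+S(\tilde hv),
\end{equation}
where $v_0$ is $\chi$ times the trace of the solution in $\mathcal H_8$ with data $(F,f,\eta g)$. Lemma \ref{l:linear} gives $v_0\in\B^m$. As $\tilde hv\in L^p\subset\B^{-\delta}$, we deduce that $v\in\B^{2s-\delta}$. Also $v\in L^{2q'}$ by \eqref{lorentz}, and $vD\tilde h\in L^p$ by \eqref{cut} and \eqref{single}. Lemma \ref{l:para} now yields
\[
v=v_1+S\mathcal R_{\tilde h}v,\qquad v_1=v_0+S\Pi(v,\tilde h)\in\B^m.
\]
If $\|h\|_{q,\infty}$ is small, $S\mathcal R_{\tilde h}$ has norm at most $\frac12$ both on $\B^m$ and on the larger space $\B^{2s-\delta}$. Hence $v=\sum_{n\ge0}(S\mathcal R_{\tilde h})^nv_1\in\B^m$. Then $\tilde hv\in\B^\sigma$ by Lemma \ref{l:para}, and \eqref{second} applies to $\eta U$. This proves $p$-regularity. The bounds obtained at each step, summed over a finite covering, give the stated estimate.

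Conversely, let $2sp<N$, so that $q=\frac N{2s}>p$, and let $U$ be $p$-regular. Fix $r<R$. By Lemma \ref{l:flux}, $hu\in W^{\sigma,p}(B_r')$ and $u$ agrees on $B_r'$ with some $v\in\B^m$. From
\[
u(x)(h(x)-h(y))=(hu)(x)-(hu)(y)-h(y)(u(x)-u(y))
\]
we get $\|uD_rh\|_{L^p(B_r')}\le C\|hu\|_{W^{\sigma,p}(B_r')}+\|hDv\|_{L^p(B_r')}$. Lemma \ref{l:D} gives $Dv\in L^{r_2,p}$ with $\frac1{r_2}=\frac1p-\frac1q$. Since $h\in L^{q,\infty}$, the last term is finite.
\end{proof}

\section{Pointwise bounds for traces}
In this section $R=8$ and $\|h\|_{q,\infty}\le\e\le\e_0$. The threshold $\e_0$ and all other constants depend only on $N,s,p,q,\lambda,\Lambda$. We let $U$ be a weak solution in $B_8^+$ and define $W\in\mathcal H_8$ by
\begin{equation}\label{W}
\int t^aA\nabla W\cdot\nabla\phi\,dz=\int hu\Tr\phi\,dx\qquad\text{for all }\phi\in\mathcal H_8.
\end{equation}
Thus $U-W$ solves the problem without potential, and $\|W\|_{H^1}\le C\e\|U\|_{H^1}$ by \eqref{lorentz}.

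Let $\rho_k=\vartheta^k$, $k\ge0$, with $\vartheta\in(0,\frac14)$ chosen below. Averages over half balls are taken with respect to $t^adz$. For $x\in B_1'$ and $X\in H^1(B_8^+,t^a)$ we set
\begin{gather*}
M_k(X)=\fint_{B^+_{\rho_k}(x)}X,\qquad E_k(X)=\rho_k\Big(\fint_{B^+_{\rho_k}(x)}|\nabla X|^2\Big)^{\frac12},\qquad h_k=\rho_k^{2s}\Big(\fint_{B'_{\rho_k}(x)}|h|^{q_0}\Big)^{\frac1{q_0}},\\
f_k=\rho_k^2\Big(\fint_{B^+_{\rho_k}(x)}|c|^{r_0}\Big)^{\frac1{r_0}}+\rho_k^{2s}\Big(\fint_{B'_{\rho_k}(x)}|g|^{q_0}\Big)^{\frac1{q_0}}.
\end{gather*}
These are functions of $x$. We abbreviate $M_k=M_k(U)$ and $E_k=E_k(U)$. Since $q_0<q$,
\begin{equation}\label{kolm}
\int_G|h|^{q_0}dx\le C\e^{q_0}|G|^{1-q_0/q}\qquad\text{for measurable }G\subset B_8',
\end{equation}
and in particular $h_k\le C\e$.

\begin{lemma}\label{l:step}
For suitable $\vartheta$, $\e_0$ and $C_0$, and for all $x\in B_1'$ and $k\ge0$,
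\begin{align}
&|M_{k+1}(X)-M_k(X)|+\Big|M_k(X)-\fint_{B'_{\rho_k}(x)}\Tr X\Big|\le C_0E_k(X),\label{s0}\\
&E_{k+1}\le\tfrac12E_k+C_0(h_k|M_k|+f_k),\label{s1}\\
&E_{k+1}(W)\le\tfrac12E_k(W)+C_0(\e E_k+h_k|M_k|).\label{s2}
\end{align}
\end{lemma}
\begin{proof}
By scaling we may work in $B_1^+$, with $k=0$ and $x=0$. For any $\vartheta$, \eqref{s0} follows from the Poincar\'e and trace inequalities.

If $Y$ is a weak solution in $B_1^+$ with $c=h=g=0$, its even reflection solves a homogeneous equation with weight $|t|^a$ in the whole ball. The interior H\"older estimate (\cite{FKS}; see \cite[Chapters 3 and 6]{HKM} for non-symmetric matrices) and the Caccioppoli and Poincar\'e inequalities give $E_1(Y)\le C\vartheta^\alpha E_0(Y)$ for some $\alpha>0$. We fix $\vartheta$ so that $C\vartheta^\alpha\le\frac14$.

Given $X$, let $L_X(\phi)=\int t^aA\nabla X\cdot\nabla\phi\,dz$ for $\phi\in\mathcal H_1$, and take $Y$ as above with $X-Y\in\mathcal H_1$. Then $E_0(X-Y)\le C\|L_X\|$, whence $E_1(X)\le\frac14E_0(X)+C\|L_X\|$. Writing $hu=h(u-M_0)+hM_0$ and using \eqref{lorentz}, we find
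\[
\|L_W\|\le C(\e E_0+h_0|M_0|),\qquad\|L_U\|\le C(\e E_0+h_0|M_0|+f_0).
\]
This gives \eqref{s2} and, for small $\e_0$, \eqref{s1}.
\end{proof}

\begin{proposition}\label{p:major}
Let $\e_0$ be small enough. If $mp\ge N$, assume also that $\|h\|_{q,1}\le\e$. Suppose that
\[
\mathcal D:=\|U\|_{H^1(B_8^+,t^a)}+\|c\|_{L^p(B_8^+,t^a)}+\|g\|_{W^{\sigma,p}(B_8')}<\infty.
\]
Then there is $\bar u\in\B^m$ with $\|\bar u\|_{\B^m}\le C\mathcal D$ such that $|u|\le\bar u$ and $|\Tr W|\le\e\bar u$ a.e. in $B_1'$.
\end{proposition}
\begin{proof}
For a function $F$ on $B_1'$ let $[F]=\inf\{\|v\|_{\B^m}:|F|\le v\text{ a.e. in }B_1'\}$. This quantity is monotone and countably subadditive.

\emph{Step 1: iteration.} Put $Z_k=|M_k|+4C_0E_k$. We increase $f_0$ by the constant $\|U\|_{H^1}$, so that $Z_0\le Cf_0$. By \eqref{s0} and \eqref{s1}, with $C_1=4C_0^2$,
\begin{equation}\label{Z}
Z_{k+1}+C_0E_k\le(1+C_1h_k)Z_k+C_1f_k,
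\end{equation}
and therefore
\begin{equation}\label{gron}
Z_k\le C\sum_{j\le k}f_j\prod_{j\le i<k}(1+C_1h_i).
\end{equation}
Let $\mathcal F=\sum_jf_j$ and $\Sigma=\sum_kh_kZ_k$. Summing \eqref{Z} gives $\sup_kZ_k+\sum_kE_k\le C(\mathcal F+\Sigma)$. Summing \eqref{s2} then gives $|M_0(W)|+\sum_kE_k(W)\le C(\e\mathcal F+\Sigma)$. By \eqref{s0}, at Lebesgue points,
\[
|u|\le C(\mathcal F+\Sigma),\qquad|\Tr W|\le C(\e\mathcal F+\Sigma).
\]
It is thus enough to prove that $[\mathcal F]\le C\mathcal D$ and $[\Sigma]\le C\e\mathcal D$.

\emph{Step 2: the bound for $\mathcal F$.} Fix $\omega\in C_c^\infty(\R^N)$ with $\omega\ge\mathbf 1_{B_1'}$, and let $\omega_j=\rho_j^{-N}\omega(\cdot/\rho_j)$. By Bernstein's inequalities,
\begin{equation}\label{bern}
\|\Delta_k(\omega_j*\varphi)\|_p\le C\min\{1,(2^k\rho_j)^{-2}\}\|\Delta_k\varphi\|_p.
\end{equation}
As $0<m<2$, Schur's test shows that, for any sequence $\varphi_j\in L^p(\R^N)$,
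\begin{equation}\label{atoms}
\Big\|\sum_j\omega_j*\varphi_j\Big\|_{\B^m}^p\le C\sum_j\rho_j^{-mp}\|\varphi_j\|_p^p.
\end{equation}

Extend $c$ by zero and let $\varphi_j(y)=\rho_j^2(\fint_{B^+_{2\rho_j}(y)}|c|^{r_0})^{1/r_0}$. For $\rho_{j+1}<t<\rho_j$ we have $\varphi_j(y)\le\rho_j^2(\mathcal M_a|c|^{r_0})^{1/r_0}(y,t)$, where $\mathcal M_a$ is the uncentred maximal operator of the doubling measure $t^adz$. Since $2p-mp=1+a$ and $p>r_0$,
\begin{equation}\label{phi}
\sum_j\rho_j^{-mp}\|\varphi_j\|_p^p\le C\int_{\R^{N+1}_+}t^a(\mathcal M_a|c|^{r_0})^{p/r_0}dz\le C\mathcal D^p.
\end{equation}
We add $\|U\|_{H^1}\mathbf 1_{B_2'}$ to $\varphi_0$; the left side of \eqref{phi} remains bounded by $C\mathcal D^p$.

Extend $g$ boundedly to $\B^\sigma$ and let $g^*=(\mathcal M|g|^{q_0})^{1/q_0}$, with $\mathcal M$ the uncentred maximal operator on $\R^N$. We have $|g^*(\cdot+y)-g^*|\le(g(\cdot+y)-g)^*$. As $p>q_0$ and $\sigma<1$, this implies $\|g^*\|_{\B^\sigma}\le C\mathcal D$. By construction,
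\begin{equation}\label{fj}
f_j\le C\,\omega_j*(\varphi_j+\rho_j^{2s}g^*)\quad\text{in }B_1'.
\end{equation}
Since $0<2s<2$, \eqref{bern} gives $\sum_j\rho_j^{2s}\|\Delta_k(\omega_j*g^*)\|_p\le C2^{-2sk}\|\Delta_kg^*\|_p$. Together with \eqref{atoms}--\eqref{fj}, this proves $[\mathcal F]\le C\mathcal D$.

\emph{Step 3: the bound for $\Sigma$ when $mp\ge N$.} For the indicator function of a set $G$ in place of $h$, the sum $\sum_kh_k$ is at most
\[
C\sum_k\rho_k^{N/q}\min\{1,|G|\rho_k^{-N}\}^{1/q_0}\le C|G|^{1/q}.
\]
The layer cake formula and Minkowski's inequality then give $\sum_kh_k\le C\|h\|_{q,1}\le C\e$. By \eqref{gron}, $\Sigma\le C\e\mathcal F$.

\emph{Step 4: the bound for $\Sigma$ when $mp<N$.} Now $\sum_kh_k$ may be unbounded, but we show that $h_k$ decays geometrically outside a few balls at each scale. First, let $b_j=\sup_{B_1'}f_j$. We have $\|\omega_j*\varphi_j\|_\infty\le C\rho_j^{-N/p}\|\varphi_j\|_p$ and
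\[
\rho_j^{\frac Np-\sigma}\|\omega_j*g^*\|_\infty\le C\sum_k\min\big\{(2^k\rho_j)^{\frac Np-\sigma},(2^k\rho_j)^{-\sigma}\big\}\,2^{k\sigma}\|\Delta_kg^*\|_p.
\]
Since $0<\sigma<N/p$, Schur's test, \eqref{phi} and \eqref{fj} yield
\begin{equation}\label{bj}
\sum_j\rho_j^{N-mp}b_j^p\le C\mathcal D^p.
\end{equation}

Fix $\mu>0$ with $\mu(p+q)<N-mp$, and take $\e_0$ so small that $1+C_1h_i\le\vartheta^{-\mu/2}$ for all $i$. For $j,n\ge0$ let
\[
G_{j,n}=\{x\in B_1':h_{j+n}(x)>\e\vartheta^{\mu n}\}.
\]
By \eqref{gron} and the bound $h_k\le C\e$,
\begin{equation}\label{Sig}
\Sigma\le C\sum_{j,n}\vartheta^{-\mu n/2}h_{j+n}f_j\le C\e\mathcal F+C\e\sum_n\vartheta^{-\mu n}\sum_jb_j\mathbf 1_{G_{j,n}}.
\end{equation}
Take a maximal family of disjoint balls of radius $\rho=\rho_{j+n}$ centred in $G_{j,n}$, and let $L$ be their number. Applying \eqref{kolm} to their union, we get
\[
L\rho^N(\e\vartheta^{\mu n}\rho^{-2s})^{q_0}\le C\e^{q_0}(L\rho^N)^{1-q_0/q}.
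\]
Here $N/q=2s$, so $L\le C\vartheta^{-\mu qn}$. By maximality, the $\rho_{j+n}$-neighbourhood $\Omega_{j,n}$ of $G_{j,n}$ has measure at most $C\vartheta^{-\mu qn}\rho_{j+n}^N$. Moreover $\mathbf 1_{G_{j,n}}\le C\omega_{j+n}*\mathbf 1_{\Omega_{j,n}}$. From \eqref{atoms} and \eqref{bj} we obtain, for each $n$,
\[
\Big[\sum_jb_j\mathbf 1_{G_{j,n}}\Big]^p\le C\sum_j\rho_{j+n}^{-mp}b_j^p|\Omega_{j,n}|\le C\vartheta^{(N-mp-\mu q)n}\mathcal D^p.
\]
By the choice of $\mu$ we can sum over $n$ in \eqref{Sig}, and $[\Sigma]\le C\e\mathcal D$ follows.
\end{proof}

\section{The admissible potentials: proof of Theorem \ref{t:main}}
\begin{proof}[\bf Proof of Theorem \ref{t:main}]
\emph{{\rm(i)} implies {\rm(ii)}.} Condition \eqref{M} passes to smaller balls, so it is enough to consider $B_R^+$. If $mp>N$, then \eqref{M} gives $h\in W^{\sigma,p}_{\rm loc}\subset L^{q,1}_{\rm loc}$. Indeed, for $N>2s$ we have $\frac1p-\frac\sigma N<\frac1q$, while for $N\le2s$ we have $q<p$. Thus, in all cases, Remark \ref{r:scale} allows us to apply Proposition \ref{p:major} near each point of $B_R'$.

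Fix $r'<R$. Adding the absolute majorants so obtained on a finite covering, by means of a smooth partition of unity, we find $\bar u\in\B^m$ with $|u|\le\bar u$ in $B'_{r'}$ and with norm bounded by the right side of \eqref{est}. By \eqref{M},
\[
\|uD_{r'}h\|_{L^p(B'_{r'})}\le K_{r'}\|\bar u\|_{W^{m,p}(\R^N)}.
\]
Theorem \ref{t:single} gives (ii) and \eqref{est}.

\emph{Necessity of the conditions on $c$ and $g$.} Assume \eqref{M}, and let $U$ be $p$-regular. Lemma \ref{l:flux} gives the assertion on $c$, and also $u\in W^{m,p}_{\rm loc}$ and $hu+g\in W^{\sigma,p}_{\rm loc}$. By \eqref{M}, \eqref{cut} and Lemma \ref{l:para}, applied to cut-offs of $h$ and $u$, we have $hu\in W^{\sigma,p}_{\rm loc}$. Hence $g\in W^{\sigma,p}_{\rm loc}$.

Clearly (ii) implies (iii). Assume now (iii). It suffices to show that each point of $B_R'$ is the centre of a ball $B$ with $\|vD_Bh\|_{L^p(B)}\le C\|v\|_{\B^m}$ for all $v$. Indeed, this implies $h\in L^p_{\rm loc}$, and on $B_r'\cap\frac12B$ we have $D_rh\le C(D_Bh+\|h\|_{L^p(B_r')})$; so \eqref{M} follows by covering. We may therefore place ourselves in the setting of the previous section, with $\e$ as small as we wish, and with $\|h\|_{q,1}\le\e$ if $mp=N$. By \eqref{lorentz}, the bilinear form associated with \eqref{weak} is then coercive on $\mathcal H_8$.

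\emph{{\rm(iii)} implies {\rm(i)} when $mp\le N$.} For $c\in L^p(B_8^+,t^a)$ let $U_c\in\mathcal H_8$ be the weak solution with $g=0$, let $u_c$ be its trace, and let $W_c$ be given by \eqref{W}. Note that $\|U_c\|_{H^1}\le C\|c\|_{L^p(B_8^+,t^a)}$. Put
\[
d_n=\min\{D_1h,n\},\qquad k_n=\sup\{\|d_nv\|_{L^p(B_1')}:\|v\|_{\B^m}\le1\}<\infty.
\]
Each linear map $c\mapsto d_nu_c\in L^p(B_1')$ is bounded, by Proposition \ref{p:major}. By (iii) and the converse part of Theorem \ref{t:single}, $u_cD_1h\in L^p(B_1')$ for every $c$. The uniform boundedness principle provides $K$, independent of $n$, with
\begin{equation}\label{ubp}
\|d_nu_c\|_{L^p(B_1')}\le K\|c\|_{L^p(B_8^+,t^a)}.
\end{equation}

Let $\|v\|_{\B^m}\le1$ and $v_j(y)=\sup_{|x-y|\le2^{-j}}|\Delta_jv(x)|$. Since $\Delta_jv=P_{j+1}\Delta_jv$, Young's inequality gives $\|v_j\|_p\le C\|\Delta_jv\|_p$. Define
\[
c(y,t)=-4^jv_j(y)\quad\text{for }2^{-j-2}<t\le2^{-j-1},\ j\ge0,\qquad c=0\quad\text{for }t>\tfrac12.
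\]
Then $\|c\|^p_{L^p(B_8^+,t^a)}\le C\sum_j2^{j(2p-1-a)}\|\Delta_jv\|_p^p\le C$. The function $V=U_c-W_c\in\mathcal H_8$ solves the problem with $h=g=0$, and $V\ge0$ because $c\le0$. Its even reflection is a supersolution with Riesz measure $|t|^a|c|\,dz$. We use the lower potential estimate of Kilpel\"ainen and Mal\'y \cite{KM}, in its weighted form \cite[Theorem 3.1]{Mik}, \cite[Chapter 21]{HKM}. In our setting it states that
\[
\operatorname*{ess\,lim\,inf}_{z\to(x,0)}V(z)\ge\frac1C\int_0^1\Big(\fint_{B_\rho^+(x)}|c|\Big)\rho\,d\rho,\qquad x\in B_1'.
\]
The left side is at most $\Tr V(x)$ for a.e. $x$. For $2^{-j-1/2}<\rho<2^{-j}$, the half ball $B_\rho^+(x)$ contains $B'_{2^{-j-1}}(x)\times(2^{-j-2},2^{-j-1})$, where $|c|\ge4^j|\Delta_jv(x)|$. Hence, a.e. in $B_1'$,
\[
|v|\le\sum_j|\Delta_jv|\le C\Tr V\le C|u_c|+C\e\bar u,
\]
where $\bar u$ is given by Proposition \ref{p:major} and $\|\bar u\|_{\B^m}\le C$. Multiplying by $d_n$ and using \eqref{ubp}, we get $k_n\le CK+C\e k_n$, with $C$ independent of $\e$ and $n$. For small $\e$ the sequence $k_n$ is bounded, and monotone convergence gives the required inequality with $B=B_1'$.

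\emph{{\rm(iii)} implies {\rm(i)} when $mp>N$.} Let $U\in1+\mathcal H_8$ be the weak solution with $c=g=0$; then $\|U-1\|_{H^1}\le C\e$. At $x=0$ we have $M_0\ge\frac12$ and $E_0\le C\e$, and Lemma \ref{l:step} gives
\[
E_{k+1}\le\tfrac12E_k+C\e|M_k|,\qquad M_{k+1}\ge M_k-C_0E_k.
\]
For small $\e$, induction shows that $E_k\le\sqrt\e M_k$ and $M_{k+1}\ge(1-C_0\sqrt\e)M_k$ for all $k$. By \eqref{s0},
\begin{equation}\label{slow}
\fint_{B'_{\rho_k}}u\ge\tfrac12(1-C_0\sqrt\e)^{k+1}.
\end{equation}
By (iii) and Lemma \ref{l:flux}, $hu\in W^{\sigma,p}_{\rm loc}$ and $u\in W^{m,p}_{\rm loc}\subset C^{0,\alpha}_{\rm loc}$, for some $\alpha=\alpha(N,s,p)>0$. Choose $\e$ so that $1-C_0\sqrt\e>\vartheta^\alpha$. Then \eqref{slow} forces $u(0)>0$. Since $mp>N$, the space $W^{m,p}$ is locally stable under composition with smooth functions, and $W^{m,p}\cdot W^{\sigma,p}\subset W^{\sigma,p}$ \cite[Chapters 4 and 5]{RS}. Therefore $h=u^{-1}(hu)$ belongs to $W^{\sigma,p}$ near $0$. As $\B^m\subset L^\infty$, the proof is complete.
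\end{proof}

\section{Optimality: proofs of Proposition \ref{p:counter} and Corollary \ref{c:two}}
\begin{proof}[\bf Proof of Proposition \ref{p:counter}]
Let $\gamma=\frac Np-m$, so that $0\le\gamma<\frac{N-2s}2$, and set
\[
U(z)=\int_{B_1'}|z-(y,0)|^{2s-N}|y|^{-2s-\gamma}\,dy.
\]
The kernel is a multiple of the fundamental solution of the extension problem \cite{CS}, and the density lies in $L^{\frac{2N}{N+2s}}$. So $U$ has finite energy and is a weak solution with $c=0$ and Neumann datum $C_{N,s}|x|^{-2s-\gamma}$, where $C_{N,s}>0$. By scaling,
\[
u(x)=|x|^{-\gamma}\Phi(1/|x|),\qquad\Phi(T)=\int_{B_T'}|e_1-y|^{2s-N}|y|^{-2s-\gamma}\,dy.
\]
For $T\ge2$ we have $\Phi'(T)\asymp T^{-1-\gamma}$. Hence $\Phi\asymp1$ if $\gamma>0$, and $\Phi(T)\asymp\log T$ if $\gamma=0$. Thus $U$ solves \eqref{weak} with $c=g=0$ and
\[
h(x)=C_{N,s}\,|x|^{-2s}/\Phi(1/|x|),
\]
which belongs to the stated Lorentz spaces. Since $|\nabla u|\ge|x|^{-1-\gamma}/C$, near $0$ the function $u$ is not in $W^{1,N/(1+\gamma)}$, a space containing $W^{m,p}$. By Lemma \ref{l:flux}, $U$ is not $p$-regular.

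It remains to check \eqref{M}. We have $|\nabla h|\le Ch/|x|$, and $h(y)\le Ch(x)$ for $|y|\ge|x|/2$. Also $\int_{B'_{|x|}}h^p\le C|x|^Nh(x)^p$, because $2sp<N$. Splitting the integral into the regions $|y-x|<|x|/2$, $|y|<|x|/2$ and the rest, we get
\[
D_Rh(x)\le C|x|^{-m}/\Phi(1/|x|).
\]
Let $v\in\B^m$ and $\alpha_j=2^{jm}\|\Delta_jv\|_p$. Using Bernstein's inequality for $j\le k$, we find
\[
2^{km}\|v\|_{L^p(B'_{2^{-k}})}\le C\sum_{j\le k}2^{-\gamma(k-j)}\alpha_j+\sum_{j>k}2^{-m(j-k)}\alpha_j,\qquad k\ge1.
\]
If $\gamma>0$, the right side has $\ell^p$-norm at most $C\|v\|_{\B^m}$. If $\gamma=0$, the same holds after division by $k$, by Hardy's inequality. Summing over dyadic annuli gives \eqref{M}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:two}]
Parts (a) and (b) are special cases of Theorems \ref{t:main} and \ref{t:single}. In (c), for $\ell$ in the stated range, the Sobolev embedding gives \eqref{hh}, with $\kappa=1$ if $(N,s)=(3,\frac12)$. We extend $h$ to $W^{1,\ell}(\R^N)$ with compact support and recall that $W^{1,\ell}\subset B^1_{\ell,\max\{\ell,2\}}$.

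If $N<2+2s$, then $\ell_*=\frac{2N}{N+2s}$ and $W^{1,\ell_*}\subset H^{1-s}$, so (a) applies. On the other hand, $|x|^{1-s-N/2}$ belongs locally to $L^q$ and to $W^{1,\ell}$ for all $\ell<\ell_*$, but not to $H^{1-s}$.

If $N>2+2s$, then $\ell_*=\frac N{1+2s}$, and Lemma \ref{l:D} gives $Dh\in L^{\frac N{1+s}}$. Since $H^{1+s}\subset L^{\frac{2N}{N-2-2s}}$, \eqref{M} holds. If $(N,s)=(3,\frac12)$ and $\ell>\frac32$, Lemma \ref{l:D} gives $Dh\in L^{r_2}$ for some $r_2>2$, and \eqref{M} holds because $H^{3/2}(\R^3)\subset L^r$ for $2\le r<\infty$. In these two cases, the potential of Proposition \ref{p:counter} satisfies $|\nabla h|\le C|x|^{-1-2s}/\Phi(1/|x|)$. It therefore lies in $W^{1,\ell}$ for $\ell<\ell_*$, and also for $\ell=\ell_*$ when $(N,s)=(3,\frac12)$.
\end{proof}

\begin{remark}
Let $p=2$ and $(N,s)=(3,\frac12)$. For general $h\in L^3$, no condition on $h$ alone can decide whether all solutions in $B_R^+$ are regular. Indeed, take $h$ from Proposition \ref{p:counter}, which is smooth away from $0$. After a fixed dilation, multiplication by $\tilde h$ is bounded from $H^{1/2}$ to $H^{-1/2}$ and, by Lemma \ref{l:para}, from $H^{3/2}$ to $H^{1/2}$. If $h$ is replaced by $\tau h$ with $\tau>0$ small, then by \eqref{S} the right side of \eqref{fixed} is a contraction in both $H^{1/2}$ and $H^{3/2}$. All solutions with $c\in L^2$ and $g\in H^{1/2}$ are then $2$-regular. So the same $h$ gives regularity for $A=\tau^{-1}\mathrm{Id}$ and not for $A=\mathrm{Id}$.
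\end{remark}

\section{Proof of the Pohozaev-type identity}
\begin{proof}[\bf Proof of Proposition \ref{p:poho}]
Suppose first that $\beta$ has compact support in $B_R^+\cup B_R'$. Since
\[
A_{N+1,N+1}\,\partial_tU=t^{-a}\mathcal NU-\sum_{i\le N}A_{N+1,i}\,\partial_{x_i}U,
\]
$2$-regularity gives $t\nabla\partial_tU\in L^2(B_r^+,t^a)$ for $r<R$. As $|\beta_{N+1}|\le Ct$, the function $\beta_{N+1}\partial_tU$ belongs to $\mathcal H_R$. Its trace vanishes, because its quotient by $t$ is integrable. Hence $\partial_\beta U\in\mathcal H_R$, with trace $\beta'\cdot\nabla u$, and we may use it as a test function in \eqref{weak}. By the symmetry of $A$,
\[
A\nabla U\cdot\nabla\partial_\beta U=J_\beta A\nabla U\cdot\nabla U+\tfrac12\partial_\beta Q-\tfrac12(\partial_\beta A)\nabla U\cdot\nabla U.
\]
Moreover
\[
\int t^a\partial_\beta Q\,dz=-\int t^aQ\Big(\dive\beta+a\frac{\beta_{N+1}}t\Big)dz.
\]
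To see this, insert a cut-off vanishing for $t<\tau$ and equal to $1$ for $t>2\tau$; the error is at most $C\int_{\{t<2\tau\}}t^aQ\,dz$, which tends to $0$ with $\tau$. This proves the identity on $B_R^+$, without the integral over the sphere.

For general $\beta$ we apply this to $\min\{1,n(r-|z|)_+\}\beta$ and let $n\to\infty$. By the coarea formula and Lebesgue's differentiation theorem, for a.e. $r$ the terms containing the gradient of the cut-off converge to the integral over $S_r^+$.
\end{proof}

\end{document}
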